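\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\N}{\mathbb N}
\newcommand{\inv}{^{-1}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\hX}{\widehat X}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem*{claim}{Claim}
\newtheorem{df}[thm]{Definition}
\newtheorem{exemple}[thm]{Example}
\newtheorem*{rmq}{Remark}

\title{A Jordan theorem for full groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
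\maketitle

\begin{abstract}
We prove a measure-preserving version of Jordan's theorem on permutation groups containing a cycle. Let $\Gamma$ be a countable ergodic group of measure-preserving transformations, and let $K$ be a finitely generated subgroup which is ergodic on its support. If the translates of this support generate the $\sigma$-algebra, then the normal closure of $K$ is dense in its own full group. The support may have measure arbitrarily close to $1$.

For totally non free actions with such a subgroup, primitivity on the orbits, high transitivity and density in the full group are thus equivalent. This answers a question of Eisenmann and Glasner for these actions. We also obtain a single transformation which topologically generates $\Aut(X,\mu)$ together with any ergodic transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(X,\mu)$ be a standard non-atomic probability space. A countable group $\Gamma\leq\Aut(X,\mu)$ has an orbit equivalence relation $\cR_\Gamma$, and it sits inside the \textit{full group} $[\cR_\Gamma]$ of all measure-preserving transformations which preserve each orbit. This is a Polish group for the uniform metric $d_u(T,U)=\mu(\{x:Tx\neq Ux\})$.

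Full groups have many dense subgroups. Le Ma\^itre showed that the full group of an ergodic equivalence relation of cost less than $m$ has $m$ topological generators \cite{LM14}. He then showed that these can be taken to generate a free group whose action is highly faithful and amenable on almost every orbit \cite{LM18}. Such subgroups are obtained by a careful choice of generators or by a Baire category argument. We consider the opposite situation, where the group is given in advance.

\begin{qu}\label{qu:main}
How can one recognise that a countable group of measure-preserving transformations is dense in its full group?
\end{qu}

We first describe two groups of necessary conditions, and then the notion from finite group theory on which our answer is based.

\subsection{Density and high transitivity}

\begin{df}
A measure-preserving action is \textbf{totally non free} if the supports of the group elements generate the Borel $\sigma$-algebra up to null sets. It is \textbf{almost surely highly transitive} (respectively \textbf{almost surely primitive}) if the action on almost every orbit is $n$-transitive for all $n$ (respectively primitive).
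\end{df}

A dense subgroup of an ergodic full group is totally non free \cite{LM18} and almost surely highly transitive \cite[Prop.~1.19]{EG16}. Eisenmann and Glasner asked whether, for ergodic actions, high transitivity conversely implies density; see \cite[Section~1.2]{LM18}. The following example shows that total non freeness has to be added to the assumptions.

\begin{exemple}
Start with a dense subgroup of an ergodic full group, and label the points of each orbit by independent fair bits. The resulting extension is ergodic and has the same stabilisers as the original action. So it is almost surely highly transitive, but it is not totally non free.
\end{exemple}

\subsection{Density and small supports}

A dense subgroup contains non-trivial elements of arbitrarily small support. The usual way of producing them is the inequality
$$\mu(\supp[g,h])\leq3\mu(\supp g\cap\supp h),$$
applied to two conjugates of one element in general position. This only helps if some support is small to begin with.

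The same difficulty is well known for finite symmetric groups. Babai, Beals and Seress \cite{BBS04} need an element moving less than a third of the points, and Bamberg et al.\ \cite{BGH14} raise this proportion to $63\%$. For full groups, Alekseev, Carderi, Thom and Tucker-Drob \cite{ACTT} give several criteria for non-discreteness. They also raise the question of the freeness of discrete actions of groups without mixed identities, such as free groups.

\subsection{Jordan subgroups}

Jordan proved that a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains the alternating group. Using the classification of finite simple groups, Jones \cite{Jon14} removed the assumption that the length is prime. These results belong to the theory of permutation groups having a subgroup which is transitive on its support; see \cite[Section~7.4]{DM96} and \cite{AM96}. Here is the measured notion.

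\begin{df}
The \textbf{support} of a countable group $K\leq\Aut(X,\mu)$ is the union $S$ of the supports of its elements. We call $K$ a \textbf{Jordan subgroup} if $0<\mu(S)<1$ and $K$ acts ergodically on $S$.
\end{df}

The basic case is the cyclic group generated by a transformation which is ergodic on its support and fixes a non-null set, for instance an induced transformation. As in the finite case, linear groups provide exceptions.

\begin{exemple}\label{ex:linear}
Let $\Gamma=\bigcup_n\mathrm{GL}_n(\mathbb Z/2\mathbb Z)$ act on $(\mathbb Z/2\mathbb Z)^\N$. The maps $x\mapsto x+x_0v$, where $v$ is finitely supported and $v_0=0$, form a Jordan subgroup. The translates of its support $\{x:x_0=1\}$ generate the $\sigma$-algebra. Yet every non-trivial element of $\Gamma$ moves at least half of the points.
\end{exemple}

\subsection{Statement of the main result}

The Jordan subgroup in Example \ref{ex:linear} is not finitely generated. Our main result is that finite generation rules out all exceptions, however small the fixed set may be.

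\begin{thm}\label{thm:main}
Let $\Gamma\leq\Aut(X,\mu)$ be a countable ergodic group. Let $K\leq\Gamma$ be a finitely generated Jordan subgroup with support $S$, and let $N$ be the normal closure of $K$ in $\Gamma$.
\begin{enumerate}[(1)]
\item If $S$ has infinitely many $\Gamma$-translates, then $N$ contains non-trivial elements of arbitrarily small support.
\item If the $\Gamma$-translates of $S$ generate the Borel $\sigma$-algebra up to null sets, then $N$ is dense in $[\cR_N]$.
\end{enumerate}
\end{thm}

For instance, if $a$ is ergodic on a support of measure $0.999$ and $b$ is weakly mixing, then some non-trivial elements of $\langle a,b\rangle$ move arbitrarily few points. For actions with a Jordan subgroup, we also get a positive answer to the question of Eisenmann and Glasner, with primitivity in place of high transitivity.

\begin{cor}\label{cor:primitive}
Let $\Gamma\leq\Aut(X,\mu)$ be a countable ergodic group with a finitely generated Jordan subgroup. If the action is almost surely primitive, then it is almost surely highly transitive. If it is moreover totally non free, then $\Gamma$ is dense in $[\cR_\Gamma]$.
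\end{cor}
\begin{proof}
Let $\pi:X\to Z$ be the factor generated by the translates of $S$. Its fibres cut each orbit into blocks. By ergodicity $\pi$ is not constant on the orbits, so by primitivity it is injective on almost every orbit. In particular $Z$ is non-atomic, and $x$ and $\pi(x)$ have the same stabiliser. The $N$-orbits are non-trivial blocks, so $\cR_N=\cR_\Gamma$.

By Theorem \ref{thm:main}, the action on $Z$ is dense in its full group. Hence it is almost surely highly transitive, and so is the action on $X$. If the latter is totally non free, then $\pi$ is an isomorphism.
\end{proof}

Recall that an ergodic transformation is \textbf{prime} if it has no non-trivial proper invariant sub-$\sigma$-algebra. Chacon's transformation is an example \cite{dJ78}.

\begin{cor}\label{cor:universal}
Let $U\in\Aut(X,\mu)$ be prime on its support $S$, with $\frac12<\mu(S)<1$. Then the uniform closure of every countable ergodic group containing $U$ contains an ergodic full group. In particular, for \emph{every} ergodic transformation $T$, the group $\langle T,U\rangle$ is dense in $\Aut(X,\mu)$ for the weak topology.
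\end{cor}
\begin{proof}
Some translate of $S$ meets $S$ in a proper non-null subset. By primeness, the $\sigma$-algebra generated by the translates of $S$ contains every Borel subset of $S$, hence every Borel set. The normal closure of $U$ is ergodic, by Lemma \ref{lem:reduction} below and because $\mu(S)>\frac12$. We conclude by Theorem \ref{thm:main} and the fact that ergodic full groups are weakly dense \cite[Prop.~3.1]{Kec10}.
\end{proof}

Both assumptions are invariant under conjugacy, so $T$ and $U$ can be replaced by arbitrary conjugates. Thus two elements suffice to generate $\Aut(X,\mu)$ topologically and invariably. We also get a direct criterion for topological generators of full groups.

\begin{cor}\label{cor:pairs}
Let $T$ be ergodic and let $U$ generate a Jordan subgroup with support $S$. Suppose that $T$ and $U$ coincide on a non-null set, and that the translates of $S$ under $\Gamma=\langle T,U\rangle$ generate the $\sigma$-algebra. Then $\Gamma$ is dense in $[\cR_\Gamma]$.
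\end{cor}
\begin{proof}
Since $S$ meets $TS$, the ergodic component of $N$ containing $S$ (see Lemma \ref{lem:reduction}) is $T$-invariant, so $N$ is ergodic. The set $\{x:(x,Tx)\in\cR_N\}$ is $N$-invariant and non-null, hence conull. Therefore $\cR_N=\cR_\Gamma$ and Theorem \ref{thm:main} applies.
\end{proof}

The assumption on the translates holds automatically when $U$ is as in Corollary \ref{cor:universal}. Another example is the transformation $U=T_S$ induced by $T$ on a set $S$ which meets $TS$ and whose $T$-translates generate.

\begin{rmq}
We do not settle the questions of \cite{EG16} and \cite{ACTT} for actions without a Jordan subgroup. Not every non-free action has one: diagonal actions on $X\times X$ never do.
\end{rmq}

Here is how the paper is organised. In Section \ref{sec:prelim} we pass to an ultrapower. Section \ref{sec:flats} studies the fixed sets of Jordan subgroups, which we call flats; their elementary properties are measured versions of classical ones. Section \ref{sec:doors} contains the main step, namely that every small set is a flat. In Section \ref{sec:small} we use this to enlarge fixed sets without any threshold. The proof is completed in Section \ref{sec:proof}, by the familiar construction of $3$-cycles as commutators.

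\section{Preliminaries}\label{sec:prelim}

Null sets are ignored throughout. We fix $\Gamma$, $K$, $S$ and $N$ as in Theorem \ref{thm:main}.

\subsection{Two reductions}

\begin{lem}\label{lem:reduction}
The group $N$ has finitely many ergodic components, which are permuted transitively by $\Gamma$. The support of each conjugate of $K$ lies in one of them.
\end{lem}
\begin{proof}
An $N$-invariant set which meets $S$ contains $S$. So $N$ is ergodic on the $N$-saturation $X_1$ of $S$. The translates of $X_1$ are equal or disjoint, and they cover $X$.
\end{proof}

It follows that $N$ is the direct product of groups supported on these components. The factor supported on $X_1$ is the normal closure of $K$ in the stabiliser of $X_1$. Under either hypothesis of the theorem, infinitely many translates of $S$ lie in $X_1$, so $S\neq X_1$. It is therefore enough to prove the theorem on $X_1$.

\emph{From now on, $N$ is ergodic and $S$ has infinitely many translates.} Let $\cB$ be the $\sigma$-algebra generated by these translates. It is infinite and $\Gamma$-invariant, so by ergodicity it has no atom.

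\begin{lem}\label{lem:W}
There is a finitely generated Jordan subgroup $K'\leq N$ whose fixed set $W$ belongs to $\cB$, is disjoint from $S$, and has measure
$$w:=\mu(W)<\min(\tfrac12,\mu(S)).$$
\end{lem}
\begin{proof}
If $\mu(S)>\frac12$, take $K'=K$. Otherwise, join two translates of $S$ by an edge when they meet. The union of the translates in the connected component of $S$ is $N$-invariant, hence equal to $X$. Enumerate this component as $S=S_1,S_2,\dots$ so that each $S_j$ with $j>1$ meets an earlier one.

Let $j$ be minimal such that $\mu(S_1\cup\dots\cup S_j)>1-\mu(S)$. By minimality, this measure is less than $1$. The $j$ corresponding conjugates of $K$ generate a group $K'$ which is ergodic on $S_1\cup\dots\cup S_j$.
\end{proof}

\subsection{The ultrapower}

Fix a non-principal ultrafilter $\cU$ on $\N$. The ultrapower $G=N^\cU$ acts on the Loeb space $(\hX,\mu)$ of $X$ by measure-preserving bijections. A sequence $(A_i)$ of Borel sets defines a subset $[A_i]$ of $\hX$, of measure $\lim_\cU\mu(A_i)$. The support of $[g_i]\in G$ is $[\supp g_i]$. We identify Borel sets and elements of $\Gamma$ with constant sequences.

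From now on, a \textbf{set} is a subset of $\hX$ of the form $[A_i]$ with all $A_i\in\cB$. Up to null sets, these form a non-atomic $G$-invariant $\sigma$-algebra, and ergodicity on $\hX$ always refers to it. For a set $C$, we write $G_C$ for the group of elements of $G$ fixing almost every point of $C$. We will use three standard facts.

\medskip\noindent\textbf{Saturation.} Let $(g^{(j)})$ be a sequence in $G$, and fix countably many sets. After passing to a subsequence, there is $g\in G$ such that for all $A,B$ among these sets,
$$\mu(gA\cap B)=\lim_j\mu(g^{(j)}A\cap B)\quad\text{and}\quad\mu(A\cap\supp g)=\lim_j\mu(A\cap\supp g^{(j)}).$$
This is the usual diagonal argument.

\medskip\noindent\textbf{Averaging.} If a group $H$ preserves a non-null set $Y$ and is ergodic on it, then for all $A,B\subseteq Y$,
\begin{equation}\label{eq:average}
\inf_{h\in H}\mu(hA\cap B)\leq\frac{\mu(A)\mu(B)}{\mu(Y)}.
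\end{equation}
Indeed, the element of minimal $L^2$-norm in the closed convex hull of the functions $1_{hA}$ is invariant, hence constant on $Y$.

\medskip\noindent\textbf{Invariant sets.} If $c=[c_i]\in G$ preserves a set $Y$, then $Y$ has $c$-invariant subsets of every measure in $[0,\mu(Y)]$. Indeed, by Rokhlin's lemma there are uniformly distributed $\cB$-measurable functions $\varphi_i:X\to[0,1]$ such that $\mu(\varphi_i\circ c_i\neq\varphi_i)\to0$. The sets $Y\cap[\{\varphi_i\leq t\}]$ are $c$-invariant, and their measure is continuous in $t$.

\section{Flats}\label{sec:flats}

\begin{df}
A \textbf{flat} is a set $C$ such that $\mu(C)<1$ and $G_C$ acts ergodically on $\hX\setminus C$.
\end{df}

\begin{lem}\label{lem:flats}
\begin{enumerate}[(1)]
\item The $G$-translates of a flat are flats. If $C$ and $D$ are flats and $\mu(C\cup D)<1$, then $C\cap D$ is a flat.
\item If flats converge in measure to a set $C$ with $\mu(C)<1$, then $C$ is a flat.
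\item The sets $\emptyset$, $W$ and $X\setminus\gamma S$ for $\gamma\in\Gamma$ are flats.
\item If $C_i\in\cB$ are flats of measure at most $w$, then $[C_i]$ is a flat.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), the groups $G_C$ and $G_D$ are contained in $G_{C\cap D}$, and they are ergodic on two overlapping sets whose union is $\hX\setminus(C\cap D)$.

For the other items, observe that a set $C$ of measure less than $1$ is a flat if and only if, for every set $A$ disjoint from $C$ and every $\epsilon>0$, there is $g\in G$ such that
\begin{equation}\label{eq:criterion}
\mu(C\cap\supp g)<\epsilon\quad\text{and}\quad\mu(gA\cap A)<\frac{\mu(A)^2}{1-\mu(C)}+\epsilon.
\end{equation}
Necessity follows from \eqref{eq:average}. Conversely, saturation turns \eqref{eq:criterion} into an element $g\in G_C$ with $\mu(gA\cap A)\leq\mu(A)^2/(1-\mu(C))$. If $A$ is $G_C$-invariant, this forces $A$ to be $\emptyset$ or $\hX\setminus C$.

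This criterion passes to limits, which proves (2). Working coordinate by coordinate, we see that $C\in\cB$ is a flat if and only if the criterion holds with $A\in\cB$ and $g\in N$. So (3) follows from \eqref{eq:average} applied to $N$, $K'$ and $\gamma K\gamma\inv$. For (4), given $A=[A_i]$, choose $g_i\in N$ satisfying \eqref{eq:criterion} for $C_i$, $A_i\setminus C_i$ and $\epsilon=2^{-i}$.
\end{proof}

\begin{lem}\label{lem:homogeneous}
Let $C$ and $D$ be flats with $\mu(C)\leq\mu(D)<\frac12$. Then there is $g\in G_{C\cap D}$ such that $gC\subseteq D$.
\end{lem}
\begin{proof}
By saturation, some $g\in G_{C\cap D}$ maximises $\mu(gC\cap D)$. Suppose that $gC\not\subseteq D$. Then both $gC\setminus D$ and $D\setminus gC$ are non-null. Since $gC\cap D$ is a flat, some $h\in G_{gC\cap D}$ sends a non-null part of $gC\setminus D$ into $D\setminus gC$. The element $hg$ belongs to $G_{C\cap D}$ and contradicts maximality.
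\end{proof}

\begin{cor}\label{cor:flags}
Let $C_1\subseteq\dots\subseteq C_r$ and $D_1\subseteq\dots\subseteq D_r$ be flats of measure less than $\frac12$. Suppose that $\mu(C_1)\leq\mu(D_1)$, and that $\mu(C_j)=\mu(D_j)$ for $j\geq2$. Then there is $g\in G$ such that $gC_1\subseteq D_1$ and $gC_j=D_j$ for $j\geq2$.
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:homogeneous} for $j=1,\dots,r$ in turn. Each step fixes pointwise the sets already put in place.
\end{proof}

\section{Every small set is a flat}\label{sec:doors}

So far, flats can only be intersected. In this section we show that one can also take complements inside $W$.

\begin{df}
A \textbf{door} is a set $D\subseteq W$ such that $W\setminus D$ is a flat. We let $L$ be the group of all $g\in G$ such that $gW=W$. For a door $D$, we let $L_D=L\cap G_{W\setminus D}$.
\end{df}

By Lemma \ref{lem:flats}, the sets $\emptyset$ and $W$ are doors, and doors are closed under limits in measure, countable unions and the action of $L$. Moreover, for all $g\in G$ and $\gamma\in\Gamma$,
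\begin{equation}\label{eq:doors}
W\setminus gW\quad\text{and}\quad W\cap g\gamma S\quad\text{are doors},
\end{equation}
the first because $w<\frac12$ and the second because $w<\mu(S)$.

\begin{lem}\label{lem:local}
Let $D$ be a non-null door. Then $L_D$ acts ergodically on $D$, and every door of measure at most $\mu(D)$ has an $L$-translate inside $D$.
\end{lem}
\begin{proof}
Let $A,B\subseteq D$ be non-null. Choose $g\in G_{W\setminus D}$ such that $gA\cap B$ is non-null. By Lemma \ref{lem:homogeneous} there is $h\in G_{gW\cap W}$ with $hgW=W$. Then $hg\in L_D$, and $hgA\cap B$ contains $gA\cap B$.

If $E$ is a door with $\mu(E)\leq\mu(D)$, apply Corollary \ref{cor:flags} to $W\setminus D\subseteq W$ and $W\setminus E\subseteq W$. We get $g\in L$ with $g\inv E\subseteq D$.
\end{proof}

\subsection{Small doors}

The next lemma is the only place where finite generation is used.

\begin{lem}\label{lem:tiny}
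There are non-null doors of arbitrarily small measure.
\end{lem}
\begin{proof}
Suppose that the infimum $\eta$ of the measures of the non-null doors is positive. By \eqref{eq:doors}, any two distinct translates $U,U'$ of $W$ satisfy $\mu(U\setminus U')\geq\eta$. Say that a $G$-translate $U$ of $W$ is \emph{near} if $0<\mu(W\setminus U)<\eta+\eta^2/2$.

\begin{claim}
There are only finitely many near translates.
\end{claim}
\begin{proof}[Proof of the claim]
It suffices to consider the $N$-translates of $W$, because if $[g_i]W$ is near, then $g_iW$ is near for $\cU$-almost all $i$. By the Cauchy--Schwarz inequality, a family of sets of measure at least $\eta$ whose pairwise intersections have measure at most $\eta^2/2$ has at most $2/\eta$ members.

Let $U$ be a near $N$-translate. Its $K'$-translates are near and have the same trace on $W$. So the distinct $K'$-translates of $U\setminus W$ form a family as above. Hence $U\setminus W$ is invariant under the intersection $K_0$ of all the subgroups of $K'$ of index at most $2/\eta$. Since $K'$ is finitely generated, $K_0$ has finite index in it, and therefore has finitely many ergodic components on $X\setminus W$. This leaves finitely many possibilities for $U\setminus W$.

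Finally, once $U\setminus W$ is fixed, the possible sets $W\setminus U$ again form a family as above.
\end{proof}

Let $\mathcal D$ be the finite $L$-invariant family of the doors $W\setminus U$ with $U$ near, and let $D$ be any non-null door. By Lemma \ref{lem:local}, $D$ contains a non-null door $D'$ of measure less than $\eta+\eta^2/2$. Some $g\in G_{W\setminus D'}$ does not preserve $W$, and then $W\setminus gW$ is a member of $\mathcal D$ contained in $D$. The union of the members of $\mathcal D$ contained in $D$ is $L_D$-invariant, so it equals $D$.

Thus there are only finitely many doors. By \eqref{eq:doors}, the trace of $\cB$ on $W$ is finite. This is impossible, since $\cB$ has no atom.
\end{proof}

\begin{cor}\label{cor:continuous}
Let $D$ be a door, let $A$ be a set and let $0\leq t\leq\mu(D\cap A)$. Then there is a door $E\subseteq D$ with $\mu(E\cap A)=t$.
\end{cor}
\begin{proof}
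Doors are closed under increasing unions, so there is a maximal door $E\subseteq D$ with $\mu(E\cap A)\leq t$. If the inequality were strict, Lemmas \ref{lem:tiny} and \ref{lem:local} would give an arbitrarily small door inside $D$ meeting $(D\cap A)\setminus E$. Adding it to $E$ would contradict maximality.
\end{proof}

\subsection{Differences of doors}

Two small doors in general position are almost disjoint. By Corollary \ref{cor:flags}, this gives an approximate difference for any two small doors.

\begin{lem}\label{lem:approx}
Let $D_1$ and $D_2$ be doors with $\mu(D_1\cup D_2)\leq w/10$. Then there is a door $E$ such that
$$D_1\setminus D_2\subseteq E\subseteq D_1\cup D_2\quad\text{and}\quad\mu(E\cap D_2)\leq\frac{2\mu(D_2)\,\mu(D_1\setminus D_2)}{w}.$$
\end{lem}
\begin{proof}
Let $q=\mu(D_1\setminus D_2)$. We may assume that $q$ and $\mu(D_2)$ are positive. By Corollary \ref{cor:continuous} there is a door $E_0$ of measure $3q/2$. Since $L$ is ergodic on $W$, by \eqref{eq:average} we may translate $E_0$ so that
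$$\mu(E_0\cap D_2)\leq\frac{2q\mu(D_2)}w\leq\frac q5.$$
Then $\mu(E_0\setminus D_2)\geq q$, so Corollary \ref{cor:continuous} gives a door $E_1\subseteq E_0$ with $\mu(E_1\setminus D_2)=q$. The two chains of flats
$$W\setminus(E_1\cup D_2)\subseteq W\setminus D_2\subseteq W\quad\text{and}\quad W\setminus(D_1\cup D_2)\subseteq W\setminus D_2\subseteq W$$
have the same measures. Let $g\in G$ send the first one to the second one, and take $E=gE_1$.
\end{proof}

The error in this lemma is of second order, which will allow us to remove it by iteration.

\begin{prop}\label{prop:difference}
Let $D'\subseteq D$ be doors with $\mu(D)\leq w/20$. Then $Q=D\setminus D'$ is a door.
\end{prop}
\begin{proof}
For a door $E$ with $Q\subseteq E\subseteq D$, call $\mu(E\cap D')$ its \emph{excess}. By Lemma \ref{lem:approx}, there is such a door with excess at most $\mu(D')/10$. As doors are closed under limits, it is enough to show that a positive excess $x\leq\mu(D')/10$ can always be halved.

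So write $E=Q\sqcup O$ with $O\subseteq D'$ and $\mu(O)=x$. By Lemma \ref{lem:local} and \eqref{eq:average}, there is $g\in L_{D'}$ such that
$$\mu(gO\cap O)\leq\frac{2x^2}{\mu(D')}\leq\frac x5.$$
Then $E'=gE=Q\sqcup gO$ is a door. We now apply Lemma \ref{lem:approx} three times. All the doors involved lie in $D$, so each has measure at most $w/20$.

The pair $(E,E')$ gives a door $F_1$ with $O\setminus gO\subseteq F_1\subseteq E\cup E'$ and $\mu(F_1\cap E')\leq x/10$. In particular
$$\mu(F_1)\leq2x\quad\text{and}\quad\mu(F_1\cap Q)\leq x/10.$$

The pair $(E,F_1)$ gives a door $F_2$ with $E\setminus F_1\subseteq F_2\subseteq E\cup F_1$ and $\mu(F_2\cap F_1)\leq x/5$. We have $F_2\cap D'\subseteq(O\cap gO)\cup(F_2\cap F_1)$ and $Q\setminus F_2\subseteq F_1\cap Q$. Hence
$$\mu(F_2\cap D')\leq2x/5\quad\text{and}\quad\mu(Q\setminus F_2)\leq x/10.$$

The pair $(D,D'\cup F_2)$ gives a door $F_3$ with $Q\setminus F_2\subseteq F_3\subseteq D$ and $\mu(F_3\cap D')\leq x/100$.

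The door $F_2\cup F_3$ lies between $Q$ and $D$, and its excess is less than $x/2$.
\end{proof}

\begin{thm}\label{thm:all flats}
Every set of measure at most $w$ is a flat.
\end{thm}
\begin{proof}
We first check that the doors form a $\sigma$-algebra on $W$. By Lemmas \ref{lem:tiny} and \ref{lem:local}, every door is a countable union of doors of measure at most $w/40$. Let $D=\bigcup_iD_i$ and $D'=\bigcup_jD'_j$ be two such decompositions. By Proposition \ref{prop:difference}, the set $D_i\setminus D'_1=(D_i\cup D'_1)\setminus D'_1$ is a door. Removing $D'_2,D'_3,\dots$ in turn and passing to the limit, we see that $D_i\setminus D'$ is a door. Hence so is $D\setminus D'$.

By \eqref{eq:doors}, it follows that for all $C\in\cB$ and $g\in G$ the set $W\setminus gC$ is a door. In other words, $gC\cap W$ is a flat.

Now let $C\in\cB$ have measure at most $w$, and choose $g\in G$ maximising $\mu(gC\cap W)$. Since $gC\cap W$ is a flat, the argument of Lemma \ref{lem:homogeneous} shows that $gC\subseteq W$. So $gC$ is a flat, and so is $C$. Finally, every set of measure at most $w$ can be written as $[C_i]$ with $\mu(C_i)\leq w$, and we conclude by Lemma \ref{lem:flats}(4).
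\end{proof}

\begin{cor}\label{cor:transitive}
Let $A$ be a set, and let $(C_j)$ and $(D_j)$ be two countable families, each consisting of pairwise disjoint subsets of $\hX\setminus A$. Suppose that $\mu(C_j)=\mu(D_j)$ for all $j$ and that $\mu(A)+\sum_j\mu(C_j)\leq w$. Then there is $g\in G_A$ such that $gC_j=D_j$ for all $j$.
\end{cor}
\begin{proof}
By saturation, it suffices to treat finite families, which we do by induction. Suppose that $g\in G_A$ sends $C_j$ to $D_j$ for $j<r$, and let $B=A\cup\bigcup_{j<r}D_j$. The sets $B\sqcup gC_r$ and $B\sqcup D_r$ are flats of the same measure. By Lemma \ref{lem:homogeneous}, some $h\in G_B$ sends $gC_r$ to $D_r$. We replace $g$ by $hg$.
\end{proof}

\section{Elements of small support}\label{sec:small}

Corollary \ref{cor:transitive} only controls a part of the space of measure $w$, and says nothing about the rest. To go further, we use the fact that any single element has many invariant sets. The following lemma adds such a set to its fixed set.

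\begin{lem}\label{lem:add}
Let $c,k\in G$, and let $F$ and $A$ be disjoint sets. Suppose that $c$ fixes $F$ pointwise, that $cA=A$, and that $k$ fixes $A$ pointwise. Then for every $\epsilon>0$ there is a non-trivial element $v$ of the free group on two generators such that $v(c,k)$ fixes pointwise a subset of $F\cup A$ of measure at least $\mu(F)+\mu(A)-\epsilon$.
\end{lem}
\begin{proof}
We define conjugates $b_n$ of $c$, and sets $F_n$ fixed pointwise by $b_n$, by
$$b_0=kck\inv,\quad F_0=kF,\qquad b_{n+1}=b_n^{m_n}cb_n^{-m_n},\quad F_{n+1}=b_n^{m_n}F.$$
The integers $m_n\geq1$ are chosen as follows. Let $R_n=F\setminus F_n$. Since $b_n$ fixes $F\cap F_n$ pointwise, we have
$$R_{n+1}=R_n\setminus b_n^{m_n}R_n.$$
By Khintchine's recurrence theorem, we can choose $m_n$ so that $\mu(R_n\cap b_n^{m_n}R_n)\geq\mu(R_n)^2/2$. Then $\mu(R_n)\to0$.

By induction, every $b_n$ preserves $A$ and coincides with $c$ on it. So $b_nc\inv$ fixes $A\cup(F\setminus R_n)$ pointwise, and this set has the required measure for large $n$.

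It remains to see that $b_nc\inv$ is a non-trivial word when $c$ and $k$ are regarded as free generators. The word $b_0$ is not a power of $c$. If $b_{n+1}$ were a power of $c$, then so would be $b_n^{m_n}$, because $\langle c\rangle$ is malnormal, and hence so would be $b_n$. Thus no $b_n$ is a power of $c$.
\end{proof}

\begin{prop}\label{prop:small}
Let $0<\delta\leq w/2$. There are $c\in G$, a set $\Sigma$ of measure less than $2\delta$ and a non-null set $E_0\subseteq\Sigma$ such that $\supp c\subseteq\Sigma$ and $cE_0\cap E_0=\emptyset$.
\end{prop}
\begin{proof}
We reserve a set $P$ of measure $\delta$, which will guarantee that our elements are non-trivial. The free group $\mathbb F$ on $x_0,x_1,\dots$ is residually finite, so it has a faithful action with finite orbits on a countable set $I$. Partition $P$ into non-null sets $(P_\iota)_{\iota\in I}$ whose measures are constant along the orbits.

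We construct inductively elements $k_j\in G$, non-trivial words $u_j\in\langle x_0,\dots,x_j\rangle$, and sets $F_j$ disjoint from $P$, such that:
\begin{itemize}
\item $k_jP_\iota=P_{x_j\iota}$ for all $\iota\in I$;
\item $c_j=u_j(k_0,\dots,k_j)$ fixes $F_j$ pointwise;
\item $\mu(F_j)\geq j\delta/2$.
\end{itemize}
To start, take $k_0$ given by Corollary \ref{cor:transitive}, $u_0=x_0$ and $F_0=\emptyset$.

Suppose that step $j$ is done and that $Y=\hX\setminus(F_j\cup P)$ has measure at least $\delta$. Since $Y$ is $c_j$-invariant, it has a $c_j$-invariant subset $A$ of measure $\delta$. Corollary \ref{cor:transitive} provides $k_{j+1}\in G_A$ permuting the sets $P_\iota$ as required. Apply Lemma \ref{lem:add} to $c_j$, $k_{j+1}$, $F_j$ and $A$, with $\epsilon=\delta/2$. We obtain a word $v$ and a set $F_{j+1}\subseteq F_j\cup A$. The word $u_{j+1}=v(u_j,x_{j+1})$ is non-trivial, because $u_j$ and $x_{j+1}$ freely generate a free group. This completes step $j+1$.

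The construction has to stop, and at that point $\Sigma=\hX\setminus F_j$ has measure less than $2\delta$. Take $c=c_j$ and $E_0=P_\iota$, where $\iota$ is any point moved by $u_j$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The element $c=[c_i]$ given by Proposition \ref{prop:small} satisfies $0<\mu(\supp c)<2\delta$. The same then holds for $c_i\in N$ for $\cU$-almost all $i$. This proves item (1) of Theorem \ref{thm:main}.

For item (2), assume that $\cB$ is the whole Borel $\sigma$-algebra, and let $\overline N$ be the uniform closure of $N$. Given $k\in N$ and a Borel set $E$ disjoint from $kE$, let $I_{k,E}$ be the involution which exchanges $x$ and $kx$ for all $x\in E$ and fixes all other points.

\begin{claim}
If $k$ belongs to a conjugate of $K$, then every involution $I_{k,E}$ belongs to $\overline N$.
\end{claim}
\begin{proof}[Proof of the claim]
Take $c$, $\Sigma$ and $E_0$ as in Proposition \ref{prop:small}, with $\delta=w/2$. By cutting $E$ into finitely many pieces and shrinking $E_0$, we may assume that $E=E_1\sqcup E_2$ with $\mu(E_1)=\mu(E_2)=\mu(E_0)$.

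The fixed set $\Fix k$ has measure at least $1-\mu(S)\geq w>\mu(\Sigma)$. So it contains disjoint sets $Y$ and $Z$ with $\mu(Y)=\mu(E_0)$ and $\mu(Z)=\mu(\Sigma)-2\mu(E_0)$. For $r=1,2$, Corollary \ref{cor:transitive} gives $g_r\in G$ which sends $E_0$ to $E_r$, $c\inv E_0$ to $Y$, and the rest of $\Sigma$ to $Z$. Then $\theta_r=g_rcg_r\inv$ is supported in $E_r\cup\Fix k$, and $\theta_rY=E_r$.

On $E_r\cup\Fix k$, the element $k$ coincides with $\sigma_r=I_{k,E_r}$. Therefore
$$\tau_r:=k\theta_r\inv k\inv\theta_r=\sigma_r\cdot(\theta_r\inv\sigma_r\theta_r).$$
Since $\theta_r$ fixes $kE_r$ pointwise, the second factor exchanges $y$ and $k\theta_ry$ for $y\in Y$. So $\tau_r\in G$ acts as a $3$-cycle on each triple $\{y,\theta_ry,k\theta_ry\}$, and trivially elsewhere.

The five-point sets
$$\{y,\ \theta_1y,\ k\theta_1y,\ \theta_2y,\ k\theta_2y\},\qquad y\in Y,$$
partition $Y\cup E\cup kE$. On each of them, $\tau_1$ and $\tau_2$ act as the same two $3$-cycles with one common point, and these generate the alternating group of degree $5$. Hence some word in $\tau_1$ and $\tau_2$ acts on each of them as the double transposition $(\theta_1y\ \ k\theta_1y)(\theta_2y\ \ k\theta_2y)$.

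This word is an element $[n_i]$ of $G$ which coincides with $I_{k,E}$ almost everywhere on $\hX$. This means that $\lim_\cU d_u(n_i,I_{k,E})=0$.
\end{proof}

Now let $J\in[\cR_N]$ be an involution. Every point $x$ moved by $J$ is joined to $Jx$ by a simple path, each step of which is given by an element of a conjugate of $K$. So $J$ is a countable product of involutions with disjoint supports, each of the form $I_{k_r\cdots k_1,E}$, where the $k_j$ lie in conjugates of $K$ and the sets
$$E,\ k_1E,\ \dots,\ k_r\cdots k_1E$$
are pairwise disjoint. Such an involution is a product of involutions of the kind treated in the claim, because adjacent transpositions generate the symmetric group. Hence $J\in\overline N$.

By Rokhlin's lemma, the elements all of whose orbits are finite are dense in $[\cR_N]$, and each of them is a product of two involutions. We conclude that $\overline N=[\cR_N]$, which proves Theorem \ref{thm:main}.\qed

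\begin{rmq}
When $\Gamma$ is weakly mixing, item (1) only requires a finitely generated subgroup $K$ with $0<\mu(S)<1$ which has \emph{finitely many} ergodic components $S_1,\dots,S_r$ on its support $S$. Indeed, choose $\gamma\in\Gamma$ such that every $\gamma S_i$ meets every $S_j$ and $\mu(S\cup\gamma S)<1$. Then $\langle K,\gamma K\gamma\inv\rangle$ is a Jordan subgroup, and its support has infinitely many translates.
\end{rmq}

\end{document}
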